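\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Charging Flips to Edges to Bound Local Search\\
on Trees of Boolean Valued Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local search can take exponentially many steps even when the fitness function
is a sum of very simple valued constraints. Kaznatcheev, Cohen, and Jeavons
showed that this cannot happen for binary constraints on $n$ Boolean variables
that form a tree: every sequence of improving moves then has length at most
$\binom{n}{2}+n$. Here we give a short, self-contained proof of this tight
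bound.

First, we charge every flip of a variable, other than its first, to an incident
edge. We then show that no edge receives more charges than either of its
endpoints has flips. Finally, we add these inequalities over one subtree.
The count also gives a finer statement: the variables can be ordered so that
the $k$th flips at most $k$ times.
\end{abstract}

\section{Introduction}

Repeatedly making a small improving change is a basic method of combinatorial
optimisation, and it has served as a picture of biological adaptation since
\citet{Wright}. The number of changes needed to reach a local optimum is a
central question in the complexity of local search \citep{JPY}. It can be
exponential even when the variables are Boolean and interact only in pairs
\citep{SY}.

\citet{KCJ} studied this question by writing the fitness function as an
instance of the \emph{valued constraint satisfaction problem} (VCSP) and
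examining its constraint graph. Their main result (Theorem~6.1 of their paper)
is that, for a binary Boolean instance on $n$ variables whose constraint graph
is a tree, any sequence of improving moves has length at most $\binom{n}{2}+n$.
They also showed that this bound is attained, and that exponentially long
sequences appear with domain size three or with treewidth two.

Their proof follows chains of cause and effect. It defines when one flip
\emph{supports} another, when it does so \emph{strongly}, and when it
\emph{encourages} it. Five propositions about the encouragement relation then
show that the encouraged flips correspond to distinct undirected paths in the
tree. To obtain the exact bound, one must rule out two chains that run along
the same path in opposite directions, which takes an induction on their
interleaved times.

Later work has used this theorem as the boundary between short and long
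improving sequences \citep{KV,CJKMV}, and \citet{CJKMV} have shown that
quadratic length already occurs on stars. The closest simplification that we
know of is due to \citet{HHH}, who give a short proof of an $O(n^2)$ bound when
each Boolean variable occurs in at most two constraints of arity at most two.
That class consists of paths and cycles \citep[see also][]{KazThesis}, so it
does not include trees that branch. For general trees we know of no earlier
proof other than the one by encouragement.

In this paper we replace the chains by two kinds of counter: the number of
flips of each variable, and the number of flips charged to each edge. The order
of events matters only along a single edge, and there is no induction. Two of
the ideas are borrowed. Adding the gains of consecutive flips of one variable,
so that the terms that do not depend on other moving variables cancel, comes
from the smoothed analysis of \textsc{Max-Cut} \citep{ER,ABPW}. Attributing a
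repeated flip to a neighbour, in a way that cannot double back, is the idea
behind encouragement in \citet{KCJ}. What we add is an inequality for each edge
that expresses this idea by counting, and a way of summing these inequalities
that gives the exact bound.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:trees} we
define the charges (Proposition~\ref{prop:common}), bound the charge on one edge
(Proposition~\ref{prop:edge}), and sum over a subtree
(Proposition~\ref{prop:subtree}), which gives the result
(Theorem~\ref{thm:main}). No result from the literature is used in the proof.

\section{Background and Notation}
\label{sec:background}

We index the variables by $[n]=\{1,\dots,n\}$ and name the two Boolean values
$-1$ and $+1$. To \textbf{flip} a variable is to change its sign.

\begin{definition}
A \textbf{binary Boolean VCSP instance} $\mathcal C$ is a finite collection of
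integer-valued functions, called constraints, each with a scope of at most two
variables. Their sum is the \textbf{fitness function} $f$ on $\{-1,+1\}^n$.
The \textbf{constraint graph} has vertex set $[n]$, and its edge set $E$
consists of the scopes $\{i,j\}$ of the non-zero binary constraints.
The \textbf{fitness graph} $G_{\mathcal C}$ has an arc from assignment $x$ to
assignment $y$ whenever they differ by one flip and $f(y)>f(x)$.
\end{definition}

The directed paths in $G_{\mathcal C}$ are thus the sequences of improving
moves, and the length of such a path is its number of flips.

A constraint $C$ with scope $\{i,j\}$ can be written as
\[
C(x_i,x_j)=\tfrac14\sum_{s,t\in\{-1,+1\}}C(s,t)\,(1+sx_i)(1+tx_j),
\]
and similarly for a unary constraint. Expanding and collecting terms gives the
standard Ising form
\begin{equation}
\label{eq:ising}
f(x)=c+\sum_{i\in[n]}h_ix_i+\sum_{\{i,j\}\in E}J_{ij}x_ix_j ,
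\end{equation}
where the coefficients are rational and may be zero.

\begin{definition}
A flip \textbf{raises} the edge $\{i,j\}\in E$ if it strictly increases the
term $J_{ij}x_ix_j$, and \textbf{lowers} the edge if it strictly decreases that
term.
\end{definition}

\section{Improving Paths in Tree-Structured Instances}
\label{sec:trees}

Our aim is the following result. Its first assertion is the theorem of
\citet{KCJ}.

\begin{theorem}
\label{thm:main}
Let $\mathcal C$ be a binary Boolean VCSP instance on $n$ variables whose
constraint graph is a tree. Then every directed path in $G_{\mathcal C}$ has
length at most $\binom{n}{2}+n$. Moreover, for each such path the variables can
be ordered so that the $k$th flips at most $k$ times.
\end{theorem}

Neither assertion can be improved, as is shown by Example~6.2 of \citet{KCJ},
which we recall in the form of Equation~\ref{eq:ising}.

\begin{example}[A path that attains the bound]
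\label{ex:path}
Let $f(x)=\sum_{i=1}^{n} i\,x_ix_{i+1}$, where $x_{n+1}$ stands for the constant
$+1$. Start from the assignment that makes all $n$ terms negative. In round
$k=1,\dots,n$, flip the variables $k,k-1,\dots,1$ in that order. Each flip of
$i$ turns term $i$ positive and, if $i>1$, turns term $i-1$ negative, so it
gains $2i-2(i-1)=2$. Variable $i$ flips $n-i+1$ times, giving $\binom n2+n$
flips in all.
\end{example}

For the proof, fix a directed path in $G_{\mathcal C}$ and let $m_i$ be the
number of times that it flips variable $i$. Two flips of $i$ are
\emph{consecutive} if no other flip of $i$ lies between them.

\begin{proposition}
\label{prop:common}
For any two consecutive flips of a variable $i$, some edge at $i$ is raised by
both.
\end{proposition}

\begin{proof}
Add the changes that the two flips make to Equation~\ref{eq:ising}. The total
is positive, since both flips are improving. The flips go in opposite
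directions, so their changes to $h_ix_i$ cancel. Hence their two changes to
some term $J_{ij}x_ix_j$ have a positive sum. Each of these changes is
$\pm2|J_{ij}|$, so both are positive.
\end{proof}

\begin{definition}
\label{def:charge}
For each pair of consecutive flips of a variable, choose one edge raised by
both, and \textbf{charge} the later flip to that edge. Let $a_e$ be the number
of flips charged to the edge $e$.
\end{definition}

Every flip of $i$ other than its first is therefore charged to exactly one edge
at $i$. In Example~\ref{ex:path}, for instance, the edge $\{i,i+1\}$ is charged
with all but the first flip of $i$, so
$a_{\{i,i+1\}}=m_{i+1}=m_i-1$. The next result says that an edge can never be
charged more heavily than this.

\begin{proposition}
\label{prop:edge}
If $i$ is an endpoint of an edge $e$, then $a_e\le m_i$. If some flip of $i$ is
charged to $e$, then $a_e\le m_i-1$.
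\end{proposition}

\begin{proof}
Let $e=\{i,j\}$. A flip of $j$ charged to $e$ raises $e$, and so does the
preceding flip of $j$. The term $J_{ij}x_ix_j$ takes only two values, so some
flip between these two lowers $e$, and that must be a flip of $i$. Different
charged flips of $j$ give disjoint intervals of time. Thus the flips of $j$
charged to $e$ are no more numerous than the flips of $i$ that lower $e$.

The flips of $i$ charged to $e$ are among the flips of $i$ that raise $e$.
Adding the two counts gives $a_e\le m_i$. If some flip of $i$ is charged to
$e$, then there is an earliest flip of $i$ that raises $e$. By
Definition~\ref{def:charge} that flip is not charged to $e$, so the inequality
is strict.
\end{proof}

So far the constraint graph could have been arbitrary. We now use the
assumption that it is a tree.

\begin{proposition}
\label{prop:subtree}
Every non-empty set $S\subseteq[n]$ contains a variable $r$ with
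$m_r\le n-|S|+1$.
\end{proposition}

\begin{proof}
Root the tree at a member of $S$, and write $e(i)$ for the edge from a non-root
vertex $i$ to its parent. Let $r$ be a deepest member of $S$ that has no flip
charged to an edge leading to its parent. There is such a member, because the
root qualifies. Let $D$ be the set of proper descendants of $r$.

Consider the flips of the variables in $D\cup\{r\}$. At most $|D|+1$ of them
are first flips. Each of the others is charged to $e(i)$ for some $i\in D$,
since $r$ charges nothing to an edge above it. Hence
\[
m_r+\sum_{i\in D}m_i\;\le\;|D|+1+\sum_{i\in D}a_{e(i)} .
\]
By Proposition~\ref{prop:edge}, $a_{e(i)}\le m_i$ for every $i\in D$. Each
$i\in D\cap S$ is deeper than $r$, so it has a flip charged to $e(i)$, and the
same proposition gives $a_{e(i)}\le m_i-1$. Substituting these bounds and
cancelling $\sum_{i\in D}m_i$ leaves
\[
m_r\;\le\;|D|+1-|D\cap S|\;=\;|D\setminus S|+1\;\le\;n-|S|+1. \qedhere
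\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Renumber the variables so that $m_1\le m_2\le\dots\le m_n$. For each $k\in[n]$,
Proposition~\ref{prop:subtree} with $S=\{k,\dots,n\}$ gives some $r\ge k$ with
$m_r\le k$, so $m_k\le k$. The length of the path is therefore
\[
m_1+m_2+\dots+m_n\;\le\;1+2+\dots+n\;=\;\binom n2+n. \qedhere
\]
\end{proof}

\section{Conclusion}

We have derived the tight bound for trees from one inequality for each edge.
The argument shows where each hypothesis is needed. The Boolean domain makes
consecutive flips of a variable opposite, and makes each edge term two-valued.
The tree structure pairs the edges below $r$ with the vertices below $r$, so
that their counts cancel. Nothing about the coefficients is used, so the proof
applies to real-valued constraints. It also applies to forests, which can be
completed to trees by edges with $J_{ij}=0$.

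We end with two questions suggested by the count.
\begin{enumerate}
\item By Theorem~\ref{thm:main}, an improving path of length $\binom n2+n$ must
have flip counts exactly $1,2,\dots,n$. Which trees admit such a path, and how
does the greatest possible length depend on the shape of the tree in general?

\item Propositions~\ref{prop:common} and~\ref{prop:edge} hold for every
constraint graph. Can they be combined with the sizes of the weights to bound
improving paths in terms of the number of edges that must be deleted to leave a
forest? Such a bound could unite Theorem~\ref{thm:main} with the known results
for cycles \citep{KazThesis,HHH}, which we have not treated here.
\end{enumerate}

\end{document}
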